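\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\hm}{\hat{\mu}}
\DeclareMathOperator{\Var}{Var}

\title[The Bernoulli property via inducing]{A short proof of the Bernoulli property via inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shahidi and Zelerowicz proved that the lift of an equilibrium measure for a locally H\"older induced potential is Bernoulli whenever it is mixing. We give a short proof that starts from the definition of an equilibrium measure and uses no transfer operator. An entropy inequality makes the measure absolutely continuous with respect to the product of its past and its future, and two applications of martingale convergence then give the weak Bernoulli property on the tower. We also recover their criterion for general measures, and we show that for inducing schemes with aperiodic inducing time the mixing hypothesis can be dropped.
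\end{abstract}

\maketitle

\section*{Introduction}

For a mixing uniformly hyperbolic system, the equilibrium measure of a H\"older potential is Bernoulli. This is a theorem of Bowen \cite{Bow1}, and it was extended to countable Markov shifts by Sarig \cite{Sar11} and Daon \cite{Dao}. Many non-uniformly hyperbolic systems are instead studied through an induced map, as in the work of Young \cite{You98,You99} and of Pesin, Senti, and Zhang \cite{PSZ}. Only the induced potential is then regular, and the Bernoulli property has to be established on a tower over the induced system.

This was done by Shahidi and Zelerowicz \cite{SZ}, whose principal result is the following. Consider a topologically mixing countable Markov shift $(\Sigma_A,\sigma)$, a state $s$, and the first return map to the cylinder $[s]$. Suppose that, for this return map, $\Phi:[s]\to\R$ is locally H\"older continuous, has finite Gurevich pressure, and has equilibrium measure $\mu$. Write $\hm$ for the probability measure on $\Sigma_A$ obtained by lifting $\mu$.

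\begin{TheoremA}
Mixing of $(\Sigma_A,\sigma,\hm)$ implies that it is Bernoulli.
\end{TheoremA}

The proof in \cite{SZ} follows \cite{Sar11}. It starts from the Ruelle--Perron--Frobenius description of $\mu$, estimates sums of transfer operators along prescribed return times, and splits the correlation of two cylinders into a main term and three error terms.

We replace all of this by one qualitative property: $\mu$ is absolutely continuous with respect to the product of its past and future marginals. The property follows from the maximality of $h_\mu+\int\Phi\,d\mu$, which bounds the mutual information of past and future. On the tower it says that the conditional law of the future, given the past, has a density. We use this density twice. Mixing applied to it shows that the tail $\sigma$-algebra is trivial, and the reverse martingale theorem applied to it gives the weak Bernoulli property. Apart from textbook facts on entropy and martingales, the only input is Ornstein's theory, in the same form as in \cite{Sar11,SZ}.

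Several of the ideas have a history. Comparing a process with the product of its past and future in order to test the weak Bernoulli property goes back to Ledrappier \cite{Led}. Berbee \cite{Ber} proved, as part of a general theory of periodicity, that a mixing stationary process is weak Bernoulli unless its law is singular to that product; see also Bradley \cite{Bra}. Our Theorem \ref{thm:mixing} can be deduced from this result, so its statement should not be regarded as new. What we contribute is a direct proof of a few lines, which uses none of that theory. In the entropy argument, the bound on partition sums is in the style of Bowen \cite{Bow2}. That finite information forces absolute continuity is classical \cite{Pin}, and bounded relative entropy is a familiar tool in one-dimensional statistical mechanics \cite{BLP}. Theorem \ref{thm:aperiodic} is proved by a version of the Hopf argument; exactness of aperiodic towers with H\"older distortion is due to Young \cite[Theorem 1]{You99}. For other routes to the Bernoulli property of equilibrium measures see Morris \cite{Mor} and Austin \cite{Aus}.

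We obtain the other Bernoulli statements of \cite{SZ} as well, under weaker hypotheses. The results of that paper on correlations, the Central Limit Theorem and analyticity of the pressure are separate, and we do not discuss them.

Section \ref{sec:def} describes towers and inducing schemes. The results are stated in Section \ref{sec:results} and applied to Young diffeomorphisms in Section \ref{sec:appl}. Section \ref{sec:proofs} contains the proofs; that of Theorem A occupies Sections \ref{sec:pf-mixing} and \ref{sec:pf-entropy}.

\section{Towers and inducing schemes}\label{sec:def}

\subsection{The induced shift $(\Sigma,\sigma)$}
Let $S$ be a countable set and $\sigma$ the left shift on $\Sigma=S^{\Z}$. For a word $w\in S^n$ put $[w]=\{\om:\om_0\cdots\om_{n-1}=w\}$. We write $\om=(x,y)$, where $x=(\om_i)_{i<0}$ is the past and $y=(\om_i)_{i\ge0}$ is the future. Throughout, $\mu$ is a $\sigma$-invariant Borel probability measure, and $\mu^-$, $\mu^+$ are the laws of $x$ and $y$. Thus $\mu^-\otimes\mu^+$ is a second probability measure on $\Sigma$.

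\subsection{The tower $(\hat\Sigma,T)$}
Let $\tau:S\to\N=\{1,2,\dots\}$ satisfy $Q:=\sum_a\tau(a)\mu[a]<\infty$. On $\hat\Sigma=\{(\om,k):0\le k<\tau(\om_0)\}$ define
$$
T(\om,k)=\begin{cases}(\om,k+1)&\text{if }k+1<\tau(\om_0),\\ (\sigma\om,0)&\text{otherwise.}\end{cases}
$$
Let $\hm$ be the measure which equals $\mu/Q$ on each \emph{cell} $[a]\times\{k\}$, $0\le k<\tau(a)$. Then $T$ is an automorphism of the probability space $(\hat\Sigma,\hm)$, which we call the \emph{tower}.

Let $\xi$ be the partition into cells, and put
$$
\cP_n=\bigvee_{j\le n}T^{-j}\xi,\qquad \cF_n=\bigvee_{j\ge n}T^{-j}\xi,\qquad \cT=\bigcap_{n\ge 0}\cF_n .
$$
In the coordinates $z=(x,y,k)$, the $\sigma$-algebra $\cF_0$ is generated by $(y,k)$, and $\cP_0$ is generated by $x$ and the cell $\xi(z)$ containing $z$. As $n\to\infty$, $\cP_n$ increases to the Borel $\sigma$-algebra.

\subsection{Maps with inducing schemes}\label{sec:schemes}
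Let $f$ be a continuous map of a compact metric space $X$, with finite topological entropy. Let $S$ be a countable family of disjoint Borel sets with union $\tilde X$, let $\tau:S\to\N$, and put $\tilde f=f^{\tau(J)}$ on $J\in S$. Following \cite{PSZ}, these data form an \emph{inducing scheme of hyperbolic type} if:
\begin{itemize}
\item[\textbf{(I1)}] $\tilde f(\tilde X)=\tilde X$, and each $\tilde f|_J$ extends to a homeomorphism of a neighborhood of $J$;
\item[\textbf{(I2)}] each $\om\in\Sigma$ determines exactly one sequence of points $p_n\in\overline{\om_n}$ with $f^{\tau(\om_n)}p_n=p_{n+1}$, and $(p_n)_{n\le0}$ determines $\om$.
\end{itemize}
Set $\pi(\om)=p_0$ and $\Omega=\{\om:p_n\in\om_n\text{ for all }n\}$. The tower $(\hat X,\hat f)$ over $\tilde f$ is defined by the same formula as $T$.

Every $\tilde f$-invariant probability measure $\tilde\mu$ equals $\pi_*\mu$, where $\mu$ is the law of the itinerary in the natural extension of $\tilde\mu$, and $\mu(\Omega)=1$. When $Q<\infty$, the \emph{lifts} of $\tilde\mu$ to $\hat X$ and to $X$ are the images of $\hm$ under the factor maps
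\begin{equation}\label{eq:factor}
(\om,k)\mapsto(\pi\om,k)\qquad\text{and}\qquad(\om,k)\mapsto f^k(\pi\om).
\end{equation}

\subsection{Equilibrium measures}
For $\Phi:\Sigma\to\R$ let $\Phi_n=\sum_{j<n}\Phi\circ\sigma^j$ and
$$
\Var_n\Phi=\sup\{|\Phi(\om)-\Phi(\om')|:\om_i=\om_i'\text{ for }|i|<n\}.
$$
The potential is \emph{locally H\"older} if $\Var_n\Phi\le Cr^n$ for some $C>0$, $r\in(0,1)$ and all $n\ge1$. Its \emph{Gurevich pressure} is
$$
P_G(\Phi)=\lim_{n\to\infty}\frac1n\log\sum_{\sigma^n\om=\om,\ \om_0=b}e^{\Phi_n(\om)},
$$
where $b\in S$ is any symbol. Let $P(\Phi)$ be the supremum of $h_\nu+\int\Phi\,d\nu$ over ergodic $\nu$ with $\int\Phi\,d\nu>-\infty$. We call $\mu$ an \emph{equilibrium measure} if $\int\Phi\,d\mu>-\infty$ and $h_\mu+\int\Phi\,d\mu=P(\Phi)$. We call $\mu$ a \emph{Gibbs measure} if, for some $C\ge1$,
\begin{equation}\label{eq:gibbs}
C^{-1}\le \mu[w]\,e^{nP_G(\Phi)-\Phi_n(\om)}\le C\qquad(n\ge1,\ w\in S^n,\ \om\in[w]).
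\end{equation}

\section{Main results}\label{sec:results}

An automorphism is \emph{Bernoulli} if it is isomorphic to an independent process, possibly of infinite entropy. For a non-invertible map the term refers to the natural extension.

\subsection{Statements for the symbolic tower}
Theorem A is the combination of the next two results.

\begin{theorem}\label{thm:mixing}
If $\mu\ll\mu^-\otimes\mu^+$ and the tower is mixing, then the tower is Bernoulli.
\end{theorem}

\begin{theorem}\label{thm:entropy}
If $\sum_{n\ge1}\Var_n\Phi<\infty$ and $P_G(\Phi)<\infty$, then every equilibrium measure $\mu$ for $\Phi$ satisfies $\mu\ll\mu^-\otimes\mu^+$.
\end{theorem}

When the two measures are equivalent, mixing need not be assumed.

\begin{theorem}\label{thm:aperiodic}
If $\mu$ is equivalent to $\mu^-\otimes\mu^+$ and $\gcd\{\tau(a):\mu[a]>0\}=1$, then the tower is Bernoulli.
\end{theorem}

The arithmetic condition is necessary: if the divisor is $d>1$, then $k\bmod d$ is a periodic factor.

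\subsection{Statement for inducing schemes}
For $\varphi:X\to\R$ put $\tilde\varphi=\sum_{k<\tau}\varphi\circ f^k$ on $\tilde X$, and let $P_L(\varphi)$ be the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over lifted measures $\nu$. The hypotheses used in \cite{SZ} are these:
\begin{itemize}
\item[\textbf{(I3)}] no invariant measure that charges all nonempty open sets is carried by $\Sigma\setminus\Omega$;
\item[\textbf{(I4)}] $\tilde f$ has a periodic point;
\item[\textbf{(I5)}] $\gcd\tau=1$;
\item[\textbf{(P1)}] $\tilde\varphi$ extends continuously to each $\bar J$;
\item[\textbf{(P2)}] $\tilde\varphi\circ\pi$ is locally H\"older;
\item[\textbf{(P3)}] $\sum_J\sup_Je^{\tilde\varphi}<\infty$;
\item[\textbf{(P4)}] $\sum_J\tau(J)\sup_Je^{\tilde\varphi-P_L(\varphi)\tau+\epsilon\tau}<\infty$ for some $\epsilon>0$.
\end{itemize}
We need them only for the following fact \cite[Theorems 4.4, 4.6, 4.7]{PSZ}. Under \textbf{(I1)--(I4)} and \textbf{(P1)--(P4)}, the potential $(\tilde\varphi-P_L(\varphi)\tau)\circ\pi$ has an invariant Gibbs measure $\mu$ with $\mu(\Omega)=1$ and $Q<\infty$, and the lift $\mu_\varphi$ of $\pi_*\mu$ to $X$ is the unique equilibrium measure for $\varphi$ among lifted measures. The lift of $\pi_*\mu$ to $\hat X$ is the equilibrium measure denoted $\mu_{\hat\varphi}$ in \cite{SZ}.

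\begin{theorem}\label{thm:schemes}
Under \textbf{(I1)--(I5)} and \textbf{(P1)--(P4)}, both $(\hat X,\hat f,\mu_{\hat\varphi})$ and $(X,f,\mu_\varphi)$ are Bernoulli.
\end{theorem}

This is \cite[Theorems 2.2(2) and 2.3(3)]{SZ} with the mixing hypotheses removed.

\subsection{General measures}
For a word $w$, let $\tau(w)$ be the sum of $\tau$ over its letters. Consider two conditions on $\mu$.
\begin{itemize}
\item[\textbf{(C1)}] For each $a\in S$ there is $C_a$ such that $\mu[uv]\le C_a\,\mu[u]\mu[v]$ for all words $u,v$ with $v$ beginning in $a$.
\item[\textbf{(C2)}] For each $\delta>0$ there is $m$ such that all words $u,v$ longer than $m$ satisfy
$$
\liminf_{k\to\infty}\sum_{w:\,\tau(w)=k}\mu[uwv]\ge e^{-\delta}Q^{-1}\mu[u]\mu[v].
$$
\end{itemize}

\begin{theorem}\label{thm:general}
Under \textbf{(C1)} and \textbf{(C2)} the tower is Bernoulli. If $\mu$ codes an invariant measure $\tilde\mu$ of an inducing scheme, then the lifts of $\tilde\mu$ to $\hat X$ and $X$ are Bernoulli too.
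\end{theorem}

Condition \textbf{(C1)} follows from the upper bound in Condition (B1) of \cite{SZ}, with $S^*=\{a\}$. Condition \textbf{(C2)} follows from the lower bound in their Condition (B2), with $u=AC$, $v=C'B$ and $\gamma=\{C,C'\}$. Hence Theorem \ref{thm:general} contains \cite[Theorem 2.5]{SZ} and its symbolic form in \cite[Section 4.2]{SZ}.

\section{Application: Young diffeomorphisms}\label{sec:appl}

A Young diffeomorphism has an inducing scheme satisfying \textbf{(I1)}, \textbf{(I2)} and \textbf{(I4)}; see \cite[Section 6]{PSZ}. If this scheme also satisfies \textbf{(I3)} and \textbf{(I5)}, then Theorem \ref{thm:schemes} shows that $\mu_\varphi$ is Bernoulli for every potential with \textbf{(P1)--(P4)}. This gives the Bernoulli assertions of \cite[Section 3]{SZ}. For the geometric potentials, mixing is obtained there from decay of correlations, under an extra bound on the distance between orbits during an excursion. Neither is needed here.

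\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}
Let $T$ be an automorphism of a Lebesgue probability space with measure $\hm$. A finite partition $\alpha$ is \emph{weak Bernoulli} if
\begin{equation}\label{eq:wb}
\sup_{N\ge0}\ \sum_{A\in\alpha_{-N}^0}\ \sum_{B\in\alpha_n^{n+N}}|\hm(A\cap B)-\hm(A)\hm(B)|\longrightarrow0\qquad(n\to\infty),
\end{equation}
where $\alpha_p^q=\bigvee_{j=p}^qT^{-j}\alpha$. We use two facts from Ornstein's theory.
\begin{itemize}
\item[\textbf{(O1)}] If the iterates of an increasing sequence of finite weak Bernoulli partitions generate the $\sigma$-algebra, then $T$ is Bernoulli \cite{FO,Orn1}.
\item[\textbf{(O2)}] Every factor of a Bernoulli automorphism is Bernoulli \cite{Orn2,Orn3}.
\end{itemize}
A factor map defined on an invertible system lifts to the natural extension of its image, so \textbf{(O2)} also covers non-invertible factors.

\subsection{Proof of Theorem \ref{thm:mixing}}\label{sec:pf-mixing}
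Let $\rho(x,y)$ be the density of $\mu$ with respect to $\mu^-\otimes\mu^+$. On the cell $[a]\times\{k\}$, the conditional law of $y$ given $x$ is proportional to $\rho(x,\cdot)\,\mu^+|_{[a]}$, and the unconditional law of $y$ is proportional to $\mu^+|_{[a]}$. For $z=(x,y,k)$, let $\rho_z$ be the function
$$
z'=(x',y',k')\longmapsto\rho(x,y')\,1_{\xi(z)}(z'),
$$
normalized so that $\int\rho_z\,d\hm=1$. The normalizing constant is finite and positive for almost every $z$. Since $\cP_0$ is generated by $x$ and the cell, we obtain
\begin{equation}\label{eq:kernel}
\hm(B\mid\cP_0)(z)=\int_B\rho_z\,d\hm\qquad\text{for }B\in\cF_0\text{ and almost every }z.
\end{equation}
The theorem follows from the next two lemmas, which both rest on \eqref{eq:kernel}.

\begin{lemma}\label{lem:tail}
If $\mu\ll\mu^-\otimes\mu^+$ and the tower is mixing, then $\cT$ is trivial.
\end{lemma}

\begin{proof}
Let $E\in\cT$. Then $T^nE\in\cF_0$ for all $n\ge0$. For almost every $z$, \eqref{eq:kernel} and mixing, tested against the integrable function $\rho_z$, give
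$$
\hm(E\mid\cP_n)(T^{-n}z)=\hm(T^nE\mid\cP_0)(z)=\int_{T^nE}\rho_z\,d\hm\longrightarrow\hm(E).
$$
By bounded convergence and invariance of $\hm$, it follows that $\hm(E\mid\cP_n)\to\hm(E)$ in $L^1$. But $\hm(E\mid\cP_n)\to1_E$ by the martingale theorem. So $1_E$ is almost everywhere constant.
\end{proof}

\begin{lemma}\label{lem:wb}
If $\mu\ll\mu^-\otimes\mu^+$ and $\cT$ is trivial, then the tower is Bernoulli.
\end{lemma}

\begin{proof}
Put $d_n(z)=\|\E(\rho_z\mid\cF_n)-1\|_{L^1(\hm)}\le2$. This is measurable in $z$, being twice the supremum of $\int_B(\rho_z-1)\,d\hm$ over a countable algebra generating $\cF_n$. As $\cT$ is trivial, the reverse martingale theorem gives $d_n(z)\to0$ for almost every $z$. Hence $\int d_n\,d\hm\to0$.

For $A\in\cP_0$ and $B\in\cF_n$ with $n\ge0$, \eqref{eq:kernel} gives
$$
\hm(A\cap B)-\hm(A)\hm(B)=\int_A\Big(\int_B\big(\E(\rho_z\mid\cF_n)-1\big)\,d\hm\Big)\,d\hm(z).
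$$
So for any finite partition $\alpha$ coarser than $\xi$, the double sum in \eqref{eq:wb} is at most $\int d_n\,d\hm$, and $\alpha$ is weak Bernoulli. Enumerate the cells, and apply \textbf{(O1)} to the partitions that keep the first $r$ cells and merge the others.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:entropy} and Theorem A}\label{sec:pf-entropy}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $D=2\sum_{n\ge1}\Var_n\Phi$, so that $\Phi_n$ varies by at most $D$ on $[w]$ for each $w\in S^n$. Put
$$
\Phi^*(w)=\sup_{[w]}\Phi_n,\qquad Z_n=\sum_{w\in S^n}e^{\Phi^*(w)},\qquad H_n(\nu)=-\sum_{w\in S^n}\nu[w]\log\nu[w].
$$
The sum in the definition of $P_G(\Phi)$ is finite for some $n\ge2$. Keeping only the periodic words $b\cdots ba$, $a\in S$, and using $\Var_1\Phi<\infty$, we see that $Z_1<\infty$. Thus $\Phi$ is bounded above and $Z_n\le Z_1^n<\infty$. For every invariant $\nu$ with $\int\Phi\,d\nu>-\infty$, Jensen's inequality gives
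\begin{equation}\label{eq:jensen}
H_n(\nu)+n\int\Phi\,d\nu\le\log Z_n .
\end{equation}
In particular $H_n(\nu)$ and $P(\Phi)$ are finite, and $h_\nu=\inf_nH_n(\nu)/n$.

Next take a finite nonempty set $F\subset S^n$, and let $Z_F=\sum_{w\in F}e^{\Phi^*(w)}$. Concatenate words of $F$ independently with probabilities $p_w=e^{\Phi^*(w)}/Z_F$, and average the resulting measure over $n$ shifts. This gives an ergodic measure $\nu$, and
$$
nP(\Phi)\ge nh_\nu+n\int\Phi\,d\nu\ge\sum_{w\in F}p_w\big(\Phi^*(w)-\log p_w\big)-D=\log Z_F-D .
$$
Therefore $\log Z_n\le nP(\Phi)+D$. Since $P(\Phi)=h_\mu+\int\Phi\,d\mu$, \eqref{eq:jensen} yields
\begin{equation}\label{eq:excess}
nh_\mu\le H_n(\mu)\le nh_\mu+D\qquad(n\ge1).
\end{equation}

Let $\lambda=\mu^-\otimes\mu^+$. On the coordinates $-n,\dots,n-1$, the density of $\mu$ with respect to $\lambda$ is $r_n=\mu[uv]/(\mu[u]\mu[v])$, where $u,v\in S^n$ are the two halves of the word. The $r_n$ form a $\lambda$-martingale, and by \eqref{eq:excess},
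$$
\int r_n\log r_n\,d\lambda=2H_n(\mu)-H_{2n}(\mu)\le2D .
$$
The martingale is therefore uniformly integrable, and its limit in $L^1(\lambda)$ is a density for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $S$ be the set of first return loops at $s$, and let $\tau(a)$ be the length of the loop $a$. The first return map is the full shift on $S$. Because $\tau$ is the first return time, $(\Sigma_A,\sigma,\hm)$ is isomorphic to the tower. Locally H\"older potentials have summable variations, so Theorems \ref{thm:entropy} and \ref{thm:mixing} apply.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:aperiodic} and \ref{thm:schemes}}

\begin{proof}[Proof of Theorem \ref{thm:aperiodic}]
By Lemma \ref{lem:wb} it suffices to show that $\cT$ is trivial. For $E\in\cT$ put $u_n=1_{T^nE}$ and $v_n=\E(u_n\mid\cP_{-1})$, with $0\le v_n\le1$. Then
$$
\|u_n-v_n\|_1=\|1_E-\hm(E\mid\cP_{n-1})\|_1\longrightarrow0 .
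$$
On the base $\Delta=\Sigma\times\{0\}$, the function $u_n$ depends only on $y$ and $v_n$ only on $x$. They are bounded and $\mu^-\otimes\mu^+\ll\mu$, so with $c_n=\int v_n\,d\mu^-$ we have
$$
\int|u_n-c_n|\,d\mu^+\le\iint|u_n(y)-v_n(x)|\,d\mu^-(x)\,d\mu^+(y)\longrightarrow0 .
$$
Since $u_n\circ T^k=u_{n-k}$, it follows that for each fixed $k\ge0$,
\begin{equation}\label{eq:level}
\int_{T^k\Delta}|u_n-c_{n-k}|\,d\hm\longrightarrow0\qquad(n\to\infty).
\end{equation}
If $k=\tau(a)$ with $\mu[a]>0$, then $\hm(\Delta\cap T^k\Delta)>0$, and comparing \eqref{eq:level} for $0$ and $k$ gives $c_n-c_{n-k}\to0$. The integers $k$ with this last property form a group, which must be $\Z$ by the arithmetic condition. So \eqref{eq:level} holds with $c_n$ in place of $c_{n-k}$. The sets $T^k\Delta$ cover the tower and $|u_n-c_n|\le1$, whence $\|1_E-c_n\|_1=\|u_n-c_n\|_1\to0$. Thus $1_E$ is almost everywhere constant.
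\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schemes}]
Let $\mu$ be the Gibbs measure. Apply \eqref{eq:gibbs} to the words $uv$, $u$, $v$ at the points $\om$, $\om$, $\sigma^{|u|}\om$, where $\om\in[uv]$. This gives
$$
C^{-3}\mu[u]\mu[v]\le\mu[uv]\le C^3\mu[u]\mu[v].
$$
Hence $\mu$ is equivalent to $\mu^-\otimes\mu^+$. Also $\mu[a]>0$ for every $a$, so by \textbf{(I5)} and Theorem \ref{thm:aperiodic} the tower is Bernoulli. Now apply \textbf{(O2)} to the maps \eqref{eq:factor}.
\end{proof}

\begin{remark}
The equilibrium measure in Theorem A is known to be Gibbs (see \cite{BS,Sar03} and \cite[Section 3]{PSZ}), and topological mixing of $\Sigma_A$ gives $\gcd\tau=1$. With this extra input, the argument above removes the hypothesis that $\hm$ is mixing from Theorem A as well.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}
By \textbf{(C1)}, $\mu\le C_a\,\mu^-\otimes\mu^+$ on each $[a]$, so $\mu\ll\mu^-\otimes\mu^+$. In view of Theorem \ref{thm:mixing}, \textbf{(O2)} and \eqref{eq:factor}, it remains to prove that the tower is mixing.

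Write $\langle u\rangle=[u]\times\{0\}$. For $k\ge1$,
$$
\hm\big(\langle u\rangle\cap T^{-\tau(u)-k}\langle v\rangle\big)=Q^{-1}\sum_{w:\,\tau(w)=k}\mu[uwv].
$$
Split $[u]$ and $[v]$ into cylinders longer than $m$, use \textbf{(C2)} and Fatou's lemma, and let $\delta\to0$. We obtain
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\hm(U\cap T^{-n}V)\ge\hm(U)\hm(V)
\end{equation}
for all $U=\langle u\rangle$ and $V=\langle v\rangle$. In each of $U$ and $V$, this inequality is preserved by iterates of $T$ and $T^{-1}$, by disjoint unions, and by limits in measure. Every atom of $\xi_{-N}^N$ is an iterate of a set $\langle u\rangle$, so \eqref{eq:liminf} holds for all measurable $U,V$. Applied to the complement of $V$, it gives the matching bound on the upper limit. Hence the tower is mixing. \qed

\end{document}
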